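# Modularity of Confluence for Algebraic Rewriting in the Calculus of Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a confluent first-order rewrite system remains confluent, on typable terms, when it is added to the Calculus of Constructions with universes and recursors. Symbols may have polymorphic and dependent types. Rules may define predicates as well as objects, and they need be neither left-linear nor terminating. All the hypotheses concern the first-order system alone.*

*The proof also gives subject reduction, and it transfers termination and decidability from the first-order system to the whole calculus. As examples, we treat non-terminating polymorphic definitions, and the Boolean ring laws on propositions modulo associativity and commutativity.*

## 1 Introduction

A user who adds rewrite rules to a proof assistant should only have to check properties of those rules. The properties of their combination with the type theory should then follow from a general theorem. We prove such a theorem for algebraic rules.

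**Definitions by rewriting.** Blanqui [5, 8] extended the Calculus of Constructions (CC) with rules $\mathcal R$ defining objects and predicates, and gave conditions for strong normalization. One of them is the confluence of $\beta\cup\mathcal R$, on which subject reduction also rests. He asked for conditions on $\mathcal R$ that imply it [5, Section 6]. For predicate-level rules that are not left-linear, the question is stated again as an open problem in [7].

**Modularity of confluence.** Confluent left-linear systems can be combined with the untyped λ-calculus [29, 31]. Other systems in general cannot [24]. Breazu-Tannen [12] showed that simple types remove the need for linearity, and Breazu-Tannen and Gallier [13] extended this to system F. In both results the symbols act on fixed base types, so rewriting never creates a β-redex. The untyped versions [15, 11] impose an arity discipline for the same purpose.

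This excludes even the polymorphic rule $\mathit{if}(A,b,x,x)\to x$, since $A$ may be a function type. Predicate-level rules raise a second difficulty: confluence is needed to interpret types, while it can only be expected of typable terms.

**Dependent types.** The criteria of [2, 17, 16] obtain confluence on sets of terms in which the instances of non-linear variables are restricted. The results of [3] concern terminating object-level rules. Coq Modulo Theory [4, 23] adds a decidable first-order theory of objects to the conversion rule. The termination theorem for rewriting modulo in [6] assumes the confluence of the combination. That of [10], for the λΠ-calculus, assumes local confluence and subject reduction.

**Our contributions.** We answer Blanqui's question for algebraic rules with polymorphic and dependent types, at both levels, in the presence of universes and strong elimination. Besides the confluence of $\mathcal R$, we require a first-order typing condition on each rule, and that $\mathcal R$ does not unfold the arguments of recursors forever.

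The same proof yields a termination theorem. It accepts polymorphic and duplicating rules, collapsing predicate-level rules, and rewriting modulo associativity and commutativity, with no recursion schema.

The proof has two parts. We first attach ordinal ranks to some untyped terms, and show that Toyama's modularity theorem [34] extends to these terms. We then show that every typable term has a rank, using a model built from the joinability classes of ranked terms. The model does not use subject reduction, and this breaks the circularity.

**Outline of the paper.** Section 2 defines the calculus and Section 3 states the main theorem. Sections 4 and 5 contain the two parts of the proof. Section 6 gives examples and counterexamples. Sections 7 and 8 discuss the scope of the result.

## 2 The calculus

### 2.1 Syntax and notations

**Sorts and symbols.** The sorts are $s_0=\star$ and $s_i=\Box_i$ for $i\ge1$. A symbol $h$ is either an *algebraic symbol* $f\in\mathcal F$ or a *recursor* $g$. It has an arity $n$, a sort $s_h$, and a closed type $\tau_h=(\vec x:\vec T)U$ with $|\vec x|=n$.

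**Terms.** With the notations of [5] for products and abstractions, terms are
$$t::=s\mid x\mid h(\vec t)\mid (x:t)t\mid [x:t]t\mid t\,t .$$
A term is *algebraic* if it is made of variables and algebraic symbols. A term $f(\vec t)$ with $f\in\mathcal F$ is *$\mathcal F$-headed*, and any other term is an *alien*. Thus every term consists of a possibly empty *cap* of algebraic symbols above its maximal aliens.

**Types of algebraic symbols.** Let $\tau_f=(\vec x:\vec T)U$. We call $f$ a *predicate symbol* if $U=\star$, and an *object symbol* otherwise. We call $i$ a *predicate position* if $T_i=\star$, and an *object position* otherwise. The variable $x_i$ is accordingly a predicate variable or an object variable. The variables of each rule are also divided into these two classes.

An *algebraic predicate* is an algebraic term headed by a predicate variable or symbol, in which every argument has the class of its position. *Algebraic objects* are defined likewise. We require each $T_i$, and $U$, to be $\star$ or an algebraic predicate. For instance,
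$$\mathit{vcons}:(A:\star)(n:\mathit{nat})(x:A)(v:\mathit{vec}(A,n))\,\mathit{vec}(A,s(n)).$$
In a term, $A$ may be instantiated by any type of sort $\star$, including a product.

**Rewriting.** $\mathcal R$ is a set of rules $l\to r$ where $l$ is not a variable and $FV(r)\subseteq FV(l)$. The two sides are both algebraic objects (*object-level* rule) or both algebraic predicates (*predicate-level* rule). Rules apply to arbitrary terms by syntactic matching. An algebraic symbol is *free* if it heads no left-hand side.

### 2.2 Recursors

An *inductive type* is a free predicate symbol $I:(\vec z:\vec Z)\star$ with a finite list of free object symbols $c:(\vec y:\vec Y)I(\vec m)$, its *constructors*. Other symbols may also have output type $I$. A position $j$ of $c$ is *recursive* if $Y_j$ has the form $I(\vec n_j)$.

Let $\rho_c$ map each predicate variable $y_j$ that equals some $m_k$ to $z_k$, for the least such $k$. We call $I$ *transparent* if, for each $c$, all the predicate variables of $\vec y$ are in the domain of $\rho_c$. This corresponds to condition (I6) of [5].

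A recursor $g$ for $I$ has a type
$$\tau_g=(\vec q:\vec Q)(\vec w:\vec W)(\vec z:\vec Z)(v:I(\vec z))\,V ,$$
where $\vec Q$ and $V$ are arbitrary and $FV(V)\subseteq\{\vec q,\vec z,v\}$. There is one variable $w_c$ for each constructor $c$. If $j_1,\dots,j_p$ are the recursive positions of $c$, then
$$W_c=(\vec y:\vec Y)\,V_{j_1}\to\dots\to V_{j_p}\to V_c ,$$
with $V_j=V\{\vec z\mapsto\vec n_j,\,v\mapsto y_j\}$ and $V_c=V\{\vec z\mapsto\vec m,\,v\mapsto c(\vec y)\}$. The *ι-rules* are $g(\vec q,\vec w,\vec z,c(\vec y))\to r_c$, where
$$r_c=\big(w_c\ \vec y\ \ g(\vec q,\vec w,\vec n_{j_1},y_{j_1})\cdots g(\vec q,\vec w,\vec n_{j_p},y_{j_p})\big)\rho_c .$$

If $I$ is not transparent, we require $s_g=\star$. Otherwise $s_g$ is arbitrary, so that dependent and strong elimination are available. The recursors are well-ordered in such a way that $\tau_g$ contains only recursors earlier than $g$.

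### 2.3 Typing

Let $\to$ be $\to_\beta\cup\to_\iota\cup\to_{\mathcal R}$. We write $t\downarrow u$ if $t$ and $u$ have a common reduct. A term is *confluent* if any two of its reducts are joinable. The typing rules are those of [5] with universes added. In (var) and (weak), $x$ is fresh.

$$\text{(ax)}\ \frac{}{\vdash s_i:s_{i+1}}\qquad
\text{(var)}\ \frac{\Gamma\vdash T:s}{\Gamma,x:T\vdash x:T}\qquad
\text{(weak)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash U:s}{\Gamma,x:U\vdash t:T}$$

$$\text{(prod)}\ \frac{\Gamma\vdash T:s_i\quad\Gamma,x:T\vdash U:s_j}{\Gamma\vdash(x:T)U:s_k}\qquad
\text{(abs)}\ \frac{\Gamma,x:T\vdash u:U\quad\Gamma\vdash(x:T)U:s}{\Gamma\vdash[x:T]u:(x:T)U}$$

$$\text{(app)}\ \frac{\Gamma\vdash t:(x:U)V\quad\Gamma\vdash u:U}{\Gamma\vdash t\,u:V\{x\mapsto u\}}\qquad
\text{(conv)}\ \frac{\Gamma\vdash t:T\quad T\downarrow T'\quad\Gamma\vdash T':s}{\Gamma\vdash t:T'}$$

$$\text{(symb)}\ \frac{\vdash\tau_h:s_h\qquad\Gamma\vdash\star:\Box_1\qquad\forall i,\ \Gamma\vdash t_i:T_i\gamma}{\Gamma\vdash h(\vec t):U\gamma}$$

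In (prod), $k=0$ if $j=0$, and $k=\max(i,j)$ otherwise. In (symb), $\tau_h=(\vec x:\vec T)U$ and $\gamma=\{\vec x\mapsto\vec t\}$. We assume $\vdash\tau_h:s_h$ for every symbol $h$.

## 3 Admissibility conditions

### 3.1 Well-typed rules

As in [5, 9], a right-hand side is typed under the equations that the left-hand side imposes. Here the whole check is first-order.

Let $f(\vec t)$ be algebraic, with $\tau_f=(\vec x:\vec T)U$ and $\gamma=\{\vec x\mapsto\vec t\}$. We put $\mathrm{out}(f(\vec t))=U\gamma$, and we call $T_i\gamma$ the *expected type* of the occurrence $t_i$.

**Definition 1 (Well-typed rule).** Given a left-hand side $l$, let $\approx_l$ be the least congruence on the algebraic objects and predicates over $FV(l)$ such that:

- it contains $\to_{\mathcal R}$;
- if $u$ is a proper subterm of $l$ headed by an object symbol, with expected type $T$, then $\mathrm{out}(u)\approx_l T$;
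- if $f$ is free and $f(\vec t)\approx_l f(\vec u)$, then $t_i\approx_l u_i$, unless $f$ is an object symbol and $i$ is a predicate position.

Let $l\Vdash t:T$ be generated by the following clauses:

- $l\Vdash x:T$ if $x$ has an occurrence in $l$ with expected type $T$;
- $l\Vdash f(\vec t):U\gamma$ if $l\Vdash t_i:T_i\gamma$ for all $i$;
- $l\Vdash t:T'$ if $l\Vdash t:T$ and $T\approx_l T'$.

A rule $l\to r$, whether or not it belongs to $\mathcal R$, is *well-typed* if $l\Vdash r:\mathrm{out}(l)$.

**Definition 2 (Parametric and stratified rules).** An object-level rule is *parametric* if it is an instance of a well-typed rule in whose left-hand side the arguments at predicate positions are pairwise distinct variables.

An occurrence of a variable in an algebraic predicate is *outer* if the path to it crosses only predicate positions. A predicate-level rule is *stratified* if, in the whole rule, no variable has both an outer and a non-outer occurrence.

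For example, consider the concatenation of vectors, with output type $\mathit{vec}(A,n+m)$:
$$\mathit{vapp}(A,n,m,\mathit{vcons}(A',k,x,v),w)\to \mathit{vcons}(A,k+m,x,\mathit{vapp}(A,k,m,v,w)).$$
The left-hand side gives $\mathit{vec}(A',s(k))\approx_l \mathit{vec}(A,n)$, hence $A'\approx_l A$ and $s(k)\approx_l n$. So the rule is parametric if $\mathcal R$ contains $s(k)+m\to s(k+m)$. Its instance with $A'=A$ and $n=s(k)$ is then parametric too.

Patterns may repeat variables and contain defined symbols. Every well-sorted rule over a many-sorted signature is parametric.

### 3.2 Admissible systems

**Definition 3 (Admissible system).** $\mathcal R$ is *admissible* if:

- **(A1)** $\to_{\mathcal R}$ is confluent on algebraic terms;
- **(A2)** the object-level rules are parametric;
- **(A3)** the predicate-level rules are well-typed and stratified;
- **(A4)** there is no infinite sequence of algebraic terms such that $t_n\to_{\mathcal R}^*c_n(\dots,t_{n+1},\dots)$, with $t_{n+1}$ at a recursive position of a constructor $c_n$.

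Condition (A4) is void if no inductive type is declared.

A subset $E\subseteq\mathcal R$ is *permutative* if it is symmetric and, in each of its rules, every symbol and every variable occurs equally often on both sides. Examples are $E=\emptyset$, and associativity and commutativity laws taken in both directions. A term *terminates modulo $E$* if no reduction from it has infinitely many steps outside $E$. If $\mathcal R$ terminates modulo a permutative set, then (A4) holds, because $E$-steps preserve size.

**Theorem 4 (Main theorem).** *Let $\mathcal R$ be admissible.*

1. *Every typable term is confluent.*
2. *If $\Gamma\vdash t:T$ and $t\to t'$, then $\Gamma\vdash t':T$.*
3. *Every typable term is strongly normalizing for $\to_\beta\cup\to_\iota$.*
4. *Let $\mathcal R$ be finite, $E\subseteq\mathcal R$ permutative, and $\nabla$ a new symbol. If $\mathcal R\cup\{\nabla(x,y)\to x,\ \nabla(x,y)\to y\}$ terminates modulo $E$ on algebraic terms, then every typable term terminates modulo $E$.*
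5. *Let the signature and $\mathcal R$ be finite. Suppose one can decide whether two algebraic terms are joinable, and whether an algebraic term has a reduct headed by a given constructor. Then joinability of typable terms and type checking are decidable.*

With $E=\emptyset$, the hypothesis of item 4 is the usual $C_\varepsilon$-termination [19, 30], and its conclusion is strong normalization. The hypothesis of item 4 also provides the two tests of item 5, since terms then have finitely many reducts.

As is customary, we interpret the sorts $\Box_i$ by Grothendieck universes. For CC itself, where $\Box_1$ has no type, a class can replace the first universe and the proof takes place in ZFC.

## 4 Ranked terms

This section does not use typing. It assumes (A1), and (A4) is used only in Lemma 10.

### 4.1 Ranks

A *destructor* is an application or a term headed by a recursor. Its *contracta* are:

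- for $t\,u$, the terms $b\{x\mapsto u\}$ such that $t\to^*[x:A]b$;
- for $g(\vec t,t_0)$, the root ι-reducts of the terms $g(\vec t,c(\vec u))$ such that $t_0\to^*c(\vec u)$.

Other terms have no contracta. The *premises* of an alien are its immediate subterms and its contracta.

**Definition 5 (Rank).** Let $\mathbb A_0$ be the set of variables. For an ordinal $\alpha>0$, let $\mathbb A_\alpha$ be the set of aliens whose premises all belong to $\mathbb T_{<\alpha}=\bigcup_{\alpha'<\alpha}\mathbb T_{\alpha'}$. Let $\mathbb T_\alpha$ be the set of terms whose maximal aliens belong to $\mathbb A_\alpha$. A term is *ranked* if it belongs to $\mathbb T=\bigcup_\alpha\mathbb T_\alpha$. Its *rank* is the least $\alpha$ such that it belongs to $\mathbb T_\alpha$.

This resembles the inductive description of strongly normalizing terms in [32]. However, caps do not contribute to the rank, so a ranked term may have no normal form.

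The sets $\mathbb T_\alpha$ increase with $\alpha$ and are invariant under renaming. A term is ranked if and only if its immediate subterms and its contracta are ranked.

**Lemma 6.** *$\mathbb T_\alpha$ is closed under reduction. A reduction that starts in $\mathbb A_\alpha$ and contains a root step ends in $\mathbb T_{<\alpha}$.*

*Proof.* We use induction on $\alpha$. Let $t\in\mathbb A_\alpha$ and $t\to t'$. If the step is at the root, then $t'$ is a contractum of $t$, so $t'\in\mathbb T_{<\alpha}$. Otherwise $t'$ is an alien and each of its premises is a reduct of a premise of $t$, so $t'\in\mathbb A_\alpha$.

A step from a term of $\mathbb T_\alpha$ takes place either in a maximal alien, a case just treated, or in the cap. In the second case, the rule being algebraic, every maximal alien of the result is a maximal alien of the initial term. ∎

In particular, an $\mathcal F$-headed reduct of a ranked alien has a smaller rank than that alien.

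### 4.2 Confluence

We shall often use the following fact. On a set of confluent terms that is closed under reduction, $\downarrow$ is an equivalence, and finitely many equivalent terms have a common reduct.

**Theorem 7.** *Every ranked term is confluent.*

*Proof.* We show by induction on $\alpha$ that the terms of $\mathbb T_\alpha$ are confluent. For $\alpha=0$ this is (A1). Let $\alpha>0$ and $H=\mathbb T_{<\alpha}$. The set $H$ consists of confluent terms. It is closed under reduction and under the algebraic symbols.

*Aliens.* Let $t\in\mathbb A_\alpha$. If $t$ has no contractum, then all reductions from $t$ take place in its immediate subterms, which lie in $H$. So $t$ is confluent.

Suppose that $t$ has a contractum $t_0$. Any two contracta of $t$ are joinable. For an application $t_1t_2$, this is because two abstractions that are reducts of the confluent term $t_1$ have joinable bodies. For a recursor, it is because constructors are free: two constructor-headed reducts of the last argument have the same head and joinable arguments.

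Every reduct $t'$ of $t$ is joinable with a contractum of $t$. If a root step has occurred, then $t'$ is a reduct of a contractum. If not, confluence lets us reduce the relevant immediate subterm of $t'$ to an abstraction or to a constructor-headed term, and then make a root step.

Since the contracta are confluent and pairwise joinable, every reduct of $t$ reduces to a reduct of $t_0$. As $t_0$ is confluent, so is $t$.

*Caps.* We replace aliens by representatives, as in the proof of Toyama's theorem in [25]. The set $M=\mathbb A_\alpha\cup H$ is closed under reduction and its members are confluent, so $\downarrow$ divides it into classes. Call *tall* the members of $\mathbb A_\alpha\setminus H$.

Consider two reductions $t\to^*t_1$ and $t\to^*t_2$ with $t\in\mathbb T_\alpha$. Let $X$ be the finite set of tall maximal aliens of the terms that occur in them. For each class $K$ meeting $X$, choose a common reduct $m_K$ of $X\cap K$.

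- If $K$ meets $H$, choose $m_K$ in $H$ and put $\hat m_K=m_K$.
- Otherwise, let $\hat m_K$ be a fresh variable.

Let $\sigma$ map each of these fresh variables to the corresponding $m_K$. For a term $u$ of the two reductions, obtain $\hat u$ by replacing each tall maximal alien of class $K$ with $\hat m_K$. Then $\hat u\in H$ and $u\to^*\hat u\sigma$.

Each step $u\to u'$ of the two reductions gives $\hat u\downarrow\hat u'$:

- If it is in the cap, then $\hat u\to\hat u'$ by the same rule, since equal aliens have equal replacements.
- If it is in a maximal alien that lies in $H$, then the reduct of this alien lies in $H$ and has no tall maximal alien. So $\hat u\to\hat u'$.
- If it rewrites a tall maximal alien to a tall alien, then $\hat u=\hat u'$.
- If it rewrites a tall maximal alien of class $K$ to some $a\in H$, then $K$ meets $H$. So $\hat m_K=m_K\downarrow a$.

Since $\downarrow$ is transitive on $H$, we get $\hat t_1\downarrow\hat t_2$. Hence $\hat t_1\sigma\downarrow\hat t_2\sigma$, and $t_1\downarrow t_2$. ∎

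We write $[t]$ for the joinability class of a ranked term $t$.

### 4.3 Termination

**Lemma 8.** *Ranked terms are strongly normalizing for $\to_\beta\cup\to_\iota$. Under the hypotheses of Theorem 4(4), they terminate modulo $E$.*

*Proof.* Both claims are proved by induction on the rank. A reduction from a term of $\mathbb A_\alpha$ either stays in its immediate subterms or enters $\mathbb T_{<\alpha}$. So both claims hold on $\mathbb A_\alpha$. The first one extends at once to $\mathbb T_\alpha$, since a cap contains no βι-redex.

For the second one we use Gramlich's interpretation [19]. Let $S$ be the set of terms that terminate modulo $E$. The $E$-classes are finite and reduction is finitely branching. So, for $t\in S$, there is a maximal number $\ell(t)$ of non-$E$ steps in a reduction from $t$. We define an algebraic term $\phi(t)$ by induction on $(\ell(t),\mathrm{size}(t))$:
$$\phi(f(\vec t))=f(\phi(\vec t)),\qquad \phi(a)=\nabla(\phi(a_1),\dots\nabla(\phi(a_n),z)\dots)\quad\text{for an alien }a .$$
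Here $z$ is a fixed variable. The terms $a_1,\dots,a_n$ are the reducts of $a$ by $E$-steps followed by one other step, listed in an order that depends only on the $E$-class of $a$. The first equation extends $\phi$ to $\mathbb T_\alpha$, because $\mathbb A_\alpha\subseteq S$.

The map $\phi$ sends a step in the cap to a step by the same rule. It sends an $E$-step in an alien to an equality. It sends any other step in an alien to a non-empty sequence of $\nabla$-steps. So a reduction with infinitely many non-$E$ steps would contradict the hypothesis. ∎

### 4.4 Resolved terms

A ranked term is *resolved* if none of its subterms has a contractum. Only $\mathcal R$-steps apply to such a term, and its subterms and reducts are resolved. Two resolved aliens are joinable if and only if they have the same top construct and joinable immediate subterms.

For a resolved term $t$, let $\pi(t)$ be the algebraic term obtained by replacing each maximal alien $a$ with a variable that names $[a]$.

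**Lemma 9.** *Every ranked term has a resolved reduct. If $t$ is resolved, then the reducts of $\pi(t)$ are exactly the terms $\pi(t')$ such that $t\to^*t'$. Resolved terms $t$ and $u$ are joinable if and only if $\pi(t)$ and $\pi(u)$ are.*

*Proof.* To resolve a term, first resolve its immediate subterms. If the result has a contractum, reduce to that contractum and resolve it. This terminates by induction on rank and size.

A step in the cap of a resolved term projects to an $\mathcal R$-step, and a step in an alien projects to an equality. Conversely, reduce the maximal aliens of $t$ and $u$ that lie in the same class to a common reduct. This gives $t\to^*\pi(t)\sigma$ and $u\to^*\pi(u)\sigma$ for a single substitution $\sigma$. Reductions from $\pi(t)$ and $\pi(u)$ can then be instantiated by $\sigma$. ∎

Put $[u_j]\prec[c(\vec u)]$ whenever $c(\vec u)$ is ranked and $j$ is a recursive position of the constructor $c$.

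**Lemma 10.** *Under (A4), the relation $\prec$ is well-founded.*

*Proof.* Suppose $K_0\succ K_1\succ\cdots$ and take a resolved $t_0\in K_0$. Since constructors are free, $t_0\to^*c_0(\dots,t_1,\dots)$ with $t_1\in K_1$ at a recursive position. The term $t_1$ is resolved, so we can continue in the same way. The sequence $\pi(t_n)$ contradicts (A4). ∎

**Lemma 11.** *Under the hypotheses of Theorem 4(5), one can decide whether two ranked terms are joinable, and whether a ranked term reduces to a sort or to a product.*

*Proof.* For resolved terms, joinability is decided by recursion on the larger of the two sizes. We compare the maximal aliens through their immediate subterms, compute $\pi$, and apply Lemma 9.

A resolved term $t$ reduces to an abstraction, a product or a sort if and only if $\pi(t)$ is joinable with the variable naming a maximal alien of that form. It reduces to a term headed by $c$ if and only if $\pi(t)$ does. So we can decide whether a destructor with resolved immediate subterms has a contractum, and if so find one by search. The resolution procedure of Lemma 9 is therefore effective. ∎

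## 5 Typable terms are ranked

We now assume that $\mathcal R$ is admissible. We use the computability method [18], which Koletsos [26] applied to confluence. We pair terms with set-theoretic values as in [1, 27], and we define a partial interpretation on raw terms as in [33]. What is specific here is the choice of the values of sort $\star$, and the interpretation of algebraic types.

### 5.1 Domains and values

For each set $C$ of terms, take a new variable $\ulcorner C\urcorner$. Section 4 also applies to the language enlarged with these variables. Let $\mathbb B$ be the set of joinability classes of its ranked terms. The word "term" will still refer to the original language.

The algebraic symbols act on $\mathbb B$ by $f([\vec t\,])=[f(\vec t)]$. In this algebra:

- the rules of $\mathcal R$ hold as equations;
- free symbols are injective;
- $[\ulcorner C\urcorner]=[\ulcorner C'\urcorner]$ implies $C=C'$.

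**Definition 12 (Domains and values).** The following notions are defined by simultaneous induction.

An *element* is a pair $(t,a)$, where $t$ is a ranked term and $a$ is a value or the mark $\bullet$. Two elements are *similar* if their terms are joinable and their second components are equal.

A *domain* is a triple $D=(|D|,\|D\|,d_D)$ with $d_D\in\|D\|$. Either $\|D\|=\{\bullet\}$ and $D$ is *small*, or $\|D\|$ is a set of values and $D$ is *large*. The set $|D|\subseteq\mathbb T$ satisfies:

- **(D1)** it contains the variables;
- **(D2)** it is closed under reduction;
- **(D3)** it contains every destructor whose immediate subterms are ranked and whose contracta are in $|D|$.

The elements of $D$ are the members of $|D|\times\|D\|$.

A *value* is a member of $\mathbb B$, or a large domain, or a function from the elements of a domain to values that agrees on similar elements. The three cases are kept disjoint.

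An *assignment* $\eta$ maps finitely many variables to elements, and $t\eta$ is the result of substituting their terms in $t$. Similarity extends pointwise to assignments. We write $\eta\to^*\eta'$ if the terms reduce and the second components are unchanged.

### 5.2 Algebraic types

Let $P$ be an algebraic predicate, and let $\zeta$ give values in $\mathbb B$ to its outer variables. We define $[\![P]\!]_\zeta\in\mathbb B$ as follows. The value of a variable is given by $\zeta$, and
$$[\![F(\vec t)]\!]_\zeta=F(\vec b),\qquad b_i=\begin{cases}[\![t_i]\!]_\zeta&\text{at predicate positions,}\\ [t_i\zeta]&\text{at object positions.}\end{cases}\tag{1}$$
We put $\langle P\rangle_\zeta=([P\zeta],[\![P]\!]_\zeta)\in\mathbb B^2$. This pair is the same for similar assignments.

Algebraic arguments $\vec t$ of the right classes *induce* from $\zeta$ an assignment $\kappa$. It is given by $\kappa(x_i)=(t_i\zeta,[\![t_i]\!]_\zeta)$ for predicates and $\kappa(x_i)=(t_i\zeta,\bullet)$ for objects. By induction on $P$,
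$$\langle P\{\vec x\mapsto\vec t\}\rangle_\zeta=\langle P\rangle_\kappa .\tag{2}$$

**Lemma 13.** *If $l\to r$ is a predicate-level rule and $\zeta$ gives values in $\mathbb B$ to the outer variables of $l$, then $\langle l\rangle_\zeta=\langle r\rangle_\zeta$.*

*Proof.* Send each outer variable to its value, and every other variable $y$ to $[y\zeta]$. By stratification, $[\![l]\!]_\zeta$ and $[\![r]\!]_\zeta$ are the values of $l$ and $r$ in the algebra $\mathbb B$ under this one valuation. So they are equal. Moreover $l\zeta\to r\zeta$. ∎

**Definition 14 (Computability).** For $t$ ranked and $\theta=(a,b)\in\mathbb B^2$, we define $t\models\theta$ by induction on the rank and the size of $t$, for all $\theta$ at once.

- Let $t=f(\vec t)$ with $\tau_f=(\vec x:\vec T)U$. Then $t\models\theta$ if $f$ is an object symbol and there is an assignment $\kappa$, called a *witness*, such that:
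  - $\vec x\kappa=\vec t$, with values in $\mathbb B$ at predicate positions and $\bullet$ elsewhere;
  - $\langle U\rangle_\kappa=\theta$;
  - $t_i\models\langle T_i\rangle_\kappa$ at each object position $i$.
- Let $t$ be an alien. Then $t\models\theta$ if:
  - every $\mathcal F$-headed reduct $t'$ of $t$ satisfies $t'\models\theta$;
  - for every abstraction $t'$ that is a reduct of $t$, there is $C$ such that $b=[\ulcorner C\urcorner]$ and $t'\in C$.

The induction is justified by Lemma 6. No positivity condition is needed, because function types occur only through the names $\ulcorner C\urcorner$ of arbitrary sets.

**Lemma 15.** *For each $\theta$, the triple $\mathrm{El}(\theta)=(\{t\mid t\models\theta\},\{\bullet\},\bullet)$ is a small domain.*

*Proof.* (D1) is clear.

We prove (D2) by induction on the size of $t$. Let $t\models\theta$ and $t\to t'$. If $t$ is an alien, then $t'\models\theta$ follows from the definition. If $t=f(\vec t)$ and the step is in an argument, we keep the values of the witness and use the induction hypothesis.

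There remains the case $t=l\sigma\to r\sigma$. By (A2), we may assume that $l\to r$ is well-typed and that the predicate arguments in $l$ are distinct variables.

Unfold $l\sigma\models\theta$ along $l$. This gives a witness at each symbol occurrence of $l$. Each predicate variable of $l$ receives a value from exactly one of these witnesses. So there is a single assignment $\zeta$ that has these values and the terms of $\sigma$. By (2):

- $\theta=\langle\mathrm{out}(l)\rangle_\zeta$;
- if $u$ is a proper object subterm of $l$ with expected type $T$, then $u\zeta\models\langle T\rangle_\zeta$;
- if, in addition, $u$ is not a variable, then $\langle\mathrm{out}(u)\rangle_\zeta=\langle T\rangle_\zeta$.

Relate two algebraic objects if $[u\zeta]=[u'\zeta]$, and two algebraic predicates if $\langle P\rangle_\zeta=\langle P'\rangle_\zeta$. This relation is a congruence. It contains $\to_{\mathcal R}$, by Lemma 13 and (2). It contains the equations imposed by $l$, as just seen.

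It also satisfies the injectivity clause of Definition 1, since free symbols are injective in $\mathbb B$. The excluded case is the one in which only the first components of the pairs would be recovered. Therefore the relation contains $\approx_l$.

It follows by induction that $l\Vdash u:T$ implies $u\zeta\models\langle T\rangle_\zeta$ for every algebraic object $u$. For a variable this is the second item above. For $f(\vec u)$, the witness is the assignment induced by $\vec u$. For a conversion we use the inclusion just proved. Taking $u=r$ gives $r\sigma\models\theta$.

For (D3), the destructor is ranked since its premises are. If one of its reducts is $\mathcal F$-headed or is an abstraction, then a root step has occurred. That reduct is thus a reduct of a contractum, and (D2) applies. ∎

### 5.3 Interpretation of terms

Fix Grothendieck universes $\mathcal U_1\in\mathcal U_2\in\cdots$ such that $\mathbb T$ and $\mathbb B$ belong to $\mathcal U_1$. We define a partial value $[\![t]\!]_\eta$ by recursion on $t$, together with two derived notions.

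- The domain $D(T)_\eta$ is $[\![T]\!]_\eta$ if this is a large domain. It is $\mathrm{El}([T\eta],[\![T]\!]_\eta)$ if $[\![T]\!]_\eta\in\mathbb B$ and $T\eta$ is ranked.
- The element *denoted* by $t$ in a domain $D$ is $(t\eta,\bullet)$ if $D$ is small, and $(t\eta,[\![t]\!]_\eta)$ if $D$ is large. It is defined only if this pair is an element of $D$.

An expression is undefined as soon as one of its ingredients is undefined or is not of the required form. The clauses are as follows.

**Variables.** $[\![x]\!]_\eta$ is the value in $\eta(x)$, if there is one.

**Sorts.** $[\![\star]\!]=(\mathbb T,\mathbb B,b_0)$ for a fixed $b_0\in\mathbb B$, and $[\![\Box_i]\!]=(\mathbb T,\{\text{large domains in }\mathcal U_i\},[\![\star]\!])$.

**Products.** For $(x:A)B$, we require $B_e=D(B)_{\eta[x:=e]}$ to be defined for every element $e$ of $D(A)_\eta$. Let $C$ be the set of abstractions $[x:A']b$ such that $b\{x\mapsto u\}\in|B_e|$ for every such element $e=(u,a)$.

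- If all the $B_e$ are small, the value is $[\ulcorner C\urcorner]$.
- If all the $B_e$ are large, the value is a large domain. Its terms are the ranked terms $t$ such that every abstraction that is a reduct of $t$ lies in $C$. Its values are the function values $\varphi$ on $D(A)_\eta$ such that $\varphi(e)\in\|B_e\|$ for all $e$. Its default value is $e\mapsto d_{B_e}$.

**Abstractions.** $[\![\,[x:A]b\,]\!]_\eta$ is the function $e\mapsto[\![b]\!]_{\eta[x:=e]}$ on $D(A)_\eta$, provided it is total.

**Applications.** If $[\![t]\!]_\eta$ is a function $\varphi$ on $D$, and $u$ denotes $e$ in $D$, then $[\![t\,u]\!]_\eta=\varphi(e)$.

**Predicate symbols.** $[\![F(\vec t)]\!]_\eta$ is given by (1), provided all the $t_i\eta$ are ranked and all the $b_i$ are in $\mathbb B$.

**Recursors.** Write $\tau_g=(\vec x:\vec T)V$, where $\vec x=\vec q,\vec w,\vec z,v$. For an assignment $\zeta$ on $\vec x$, put $D_i=D(T_i)_\zeta$, except that $D_i=(\mathbb T,\{\bullet\},\bullet)$ when $x_i$ is an object variable of $\vec z$. We say that $\zeta$ *fits* $g$ if each $\zeta(x_i)$ is an element of $D_i$ and $D(V)_\zeta$ is defined.

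To evaluate $g(\vec t)$, build $\zeta$ from left to right, taking for $\zeta(x_i)$ the element denoted by $t_i$ in $D_i$. If the inductive type is transparent and $\zeta$ fits $g$, then $[\![g(\vec t)]\!]_\eta=\mathrm{val}_g(\zeta)$, provided this is not $\bullet$.

Terms headed by any other symbol have no value.

The function $\mathrm{val}_g$ is constructed in Lemma 18. Lemmas 16 and 17 use only the fact that it agrees on similar fitting assignments. Lemma 18 uses these two lemmas only for terms whose recursors are earlier than $g$. So the definition and the three lemmas form one induction along the order on recursors.

We write $a\sqsubseteq b$ to mean that, if $a$ is defined, then $b$ is defined and equal to $a$.

**Lemma 16.** *When they are defined, $[\![t]\!]_\eta$ is a value and $D(t)_\eta$ is a domain. They depend only on the restriction of $\eta$ to $FV(t)$. Moreover the following hold, and likewise for $D(\cdot)$.*

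1. *If $\eta\to^*\eta'$, then $[\![t]\!]_\eta\sqsubseteq[\![t]\!]_{\eta'}$. Hence similar assignments give equal results when both results are defined.*
2. *Suppose that $x\eta'=x\sigma\eta$ and $[\![x]\!]_{\eta'}\sqsubseteq[\![x\sigma]\!]_\eta$ for all $x\in FV(t)$. Then $[\![t]\!]_{\eta'}\sqsubseteq[\![t\sigma]\!]_\eta$. The same holds with $\sqsupseteq$ in place of $\sqsubseteq$.*

*Proof.* We use induction on $t$.

For item 1, the clauses use a term $u\eta$ in only three ways. They require it to belong to a set closed under reduction, they take its class, or they pass it to a function that agrees on similar arguments. Each use is preserved when $u\eta$ is reduced. In the recursor clause, a reduct of a fitting assignment still fits, by item 1 for the components of $\tau_g$. Similar assignments have a common reduct, which gives the second sentence.

By that sentence, the functions built for abstractions and for default values agree on similar elements, so they are values. The set of terms of a large product satisfies (D1) and (D2) by definition, and (D3) as in Lemma 15.

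For item 2, the variable case is the hypothesis. In every other case the same clause applies to $t$ and to $t\sigma$. It is applied to the same substituted terms and, by the induction hypothesis, to the same values and domains. ∎

We use the convention $\bullet(e)=\bullet$.

**Lemma 17.** *Let $D=D((x:A)B)_\eta$ be defined, with $B_e$ and $C$ as above.*

1. *If $(t,\varphi)$ is an element of $D$ and $e=(u,a)$ is an element of $D(A)_\eta$, then $(t\,u,\varphi(e))$ is an element of $B_e$.*
2. *Every ranked member of $C$ belongs to $|D|$.*

*Proof.* 1. Every abstraction that is a reduct of $t$ lies in $C$. If $D$ is large, this is the definition. If $D$ is small, it follows from (D2) and from the fact that $[\ulcorner C\urcorner]$ determines $C$. So the contracta of $t\,u$ are in $|B_e|$, and (D3) applies.

2. By (D2) for the domains $B_e$, all the reducts of a member of $C$ are abstractions in $C$. ∎

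### 5.4 Interpretation of recursors

**Lemma 18.** *Let $g$ be a recursor for $I$. If $\zeta$ fits $g$, then $g(\vec x)\zeta\in|D(V)_\zeta|$.*

*If $I$ is transparent, one can moreover define $\mathrm{val}_g(\zeta)\in\|D(V)_\zeta\|$ in such a way that:*

- *it agrees on similar fitting assignments;*
- *if it is a value and $v\zeta=c(\vec u)$ for a constructor $c$ of $I$, then it equals $[\![r_c]\!]_{\zeta[\vec y:=(\vec u,\bullet)]}$.*

*Proof.* When $I$ is not transparent, we write $\mathrm{val}_g(\zeta)$ for the default value of $D(V)_\zeta$. We proceed by induction on $[v\zeta]$, using Lemma 10.

If $v\zeta$ has no reduct headed by a constructor of $I$, then $g(\vec x)\zeta$ has no contractum and (D3) applies. We take the default value for $\mathrm{val}_g(\zeta)$. By confluence, whether this case occurs depends only on $[v\zeta]$.

Otherwise, let $v\zeta\to^*c(\vec u)$. By (D2), $c(\vec u)\models\langle I(\vec z)\rangle_\zeta$. Let $\kappa$ be a witness. Then each $\kappa(y_j)$ is an element of $D(Y_j)_\kappa$, and $\langle I(\vec m)\rangle_\kappa=\langle I(\vec z)\rangle_\zeta$.

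Since $I$ is free, the assignment induced by $\vec m$ from $\kappa$ is similar to $\zeta$ on $\vec z$. In particular, whenever $y_j\rho_c=z_k$, we may replace $\kappa(y_j)$ by the similar element $\zeta(z_k)$ without losing these properties. We do so.

Define $\zeta_c$ from $\zeta$ by giving to $\vec z,v$ the elements induced by $\vec m,c(\vec y)$ from $\kappa$. For each recursive position $j$, define $\zeta_j$ in the same way from $\vec n_j,y_j$.

As $D(W_c)_\zeta$ is defined, so are $D(V_j)_{\zeta\cup\kappa}$ and $D(V_c)_{\zeta\cup\kappa}$. By Lemma 16(2) with $\sqsupseteq$, they equal $D(V)_{\zeta_j}$ and $D(V)_{\zeta_c}$. Since $\zeta_c$ is similar to $\zeta$, the latter domain is $D(V)_\zeta$.

Each $\zeta_j$ therefore fits $g$, and $[v\zeta_j]=[u_j]\prec[v\zeta]$. By the induction hypothesis,
$$e_j=(g(\vec x)\zeta_j,\ \mathrm{val}_g(\zeta_j))$$
is an element of $D(V)_{\zeta_j}$.

Now apply $\zeta(w_c)$ to $\kappa(\vec y)$ and then to the $e_j$, using Lemma 17(1). We obtain an element $(t',a)$ of $D(V)_\zeta$, in which $t'$ is the contractum of $g(\vec x)\zeta$ associated with $c(\vec u)$. Every contractum arises in this way, so (D3) gives the first claim.

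If $I$ is transparent, put $\mathrm{val}_g(\zeta)=a$. Suppose we repeat the construction with a similar fitting assignment and with any choice of reduct and witness. By confluence, we meet the same constructor, with joinable arguments. By transparency, all the values of $\kappa$ come from $\zeta$. So the new $\kappa$ and $\zeta_j$ are similar to the old ones and, by the induction hypothesis, so are the $e_j$. The same function is thus applied to similar arguments, and $a$ is unchanged.

Finally, let $a$ be a value and $v\zeta=c(\vec u)$. Then all the products crossed above are large. Under $\zeta[\vec y:=(\vec u,\bullet)]$, the term $y_j\rho_c$ denotes $\kappa(y_j)$, and the recursive calls in $r_c$ denote the $e_j$. So the evaluation of $r_c$ performs exactly the applications that define $a$. ∎

### 5.5 Soundness

The next lemma has no typing hypothesis. It takes the place of subject reduction.

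**Lemma 19.** *If $t\to t'$, then $[\![t]\!]_\eta\sqsubseteq[\![t']\!]_\eta$ and $D(t)_\eta\sqsubseteq D(t')_\eta$.*

*Proof.* The second claim follows from the first, since $t\eta\to t'\eta$. We prove the first by induction on $t$. A step below the root preserves the values and domains of the subterms, by the induction hypothesis, and it reduces the substituted terms. We then conclude as in Lemma 16(1).

Suppose that the step is at the root and that $[\![t]\!]_\eta$ is defined.

- If $t=([x:A]b)\,u$, then $[\![t]\!]_\eta=[\![b]\!]_{\eta[x:=e]}$, where $e$ is denoted by $u$. We apply Lemma 16(2).
- If $t$ is an ι-redex, we apply Lemma 18 and then Lemma 16(2).
- If $t=l\sigma$ and $t'=r\sigma$, then the rule is predicate-level, since terms headed by object symbols have no value. As $[\![l\sigma]\!]_\eta$ is defined, $y\sigma\eta$ is ranked for every $y\in FV(l)$, and $[\![y\sigma]\!]_\eta\in\mathbb B$ if $y$ is outer. Let $\zeta$ have these terms and these values, with $\bullet$ for the other variables. Lemmas 13 and 16(2) give
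$$[\![l\sigma]\!]_\eta=[\![l]\!]_\zeta=[\![r]\!]_\zeta=[\![r\sigma]\!]_\eta .\qquad∎$$

We write $\eta\models\Gamma$ if $\eta(x)$ is an element of $D(T)_\eta$ for each $x:T$ in $\Gamma$.

**Theorem 20.** *If $\Gamma\vdash t:T$ and $\eta\models\Gamma$, then $D(T)_\eta$ is defined and $t$ denotes an element of it. Consequently, every typable term is ranked.*

*Proof.* We use induction on the derivation. For a premise $\Gamma\vdash A:s_i$, the induction hypothesis shows that $A\eta$ is ranked and that $D(A)_\eta$ is defined. This domain is small if $i=0$. Otherwise it is large and belongs to $\mathcal U_i$.

**(ax), (var), (weak).** These cases are immediate.

**(conv).** Both domains are defined, and they are equal by Lemma 19.

**(prod).** The second premise applies to $\eta[x:=e]$ for every element $e$ of $D(T)_\eta$. So the product has a value, which lies in $\mathbb B$ if $j=0$ and is a large domain in $\mathcal U_{\max(i,j)}$ otherwise. Taking for $e$ the fresh variable $x$ with the default value shows that the body is ranked. Hence the product is ranked.

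**(abs).** By the second premise, the domain of the product is defined and $T\eta$ is ranked. By the first premise, $u$ denotes an element of $D(U)_{\eta[x:=e]}$ for every $e$. So $([x:T]u)\eta$ belongs to $C$, and it is ranked as in the previous case. Lemma 17(2) applies. If the domain is large, the value of the abstraction belongs to it by definition.

**(app).** We apply Lemmas 17(1) and 16(2).

**(symb).** By the first premise, $D(\tau_h)$ is defined. We build $\zeta$ from left to right. At stage $i$, the domain $D(T_i)_\zeta$ is defined, and it equals $D(T_i\gamma)_\eta$ by Lemma 16(2). We take for $\zeta(x_i)$ the element that $t_i$ denotes in it. At the end, $D(U)_\zeta$ is defined and equals $D(U\gamma)_\eta$.

- If $h$ is an object symbol, then $\zeta$ is a witness for $h(\vec t)\eta\models\langle U\rangle_\zeta$.
- If $h$ is a predicate symbol, then $h(\vec t)\eta$ is ranked and has a value in $\mathbb B$.
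- If $h$ is a recursor, then $\zeta$ fits it and Lemma 18 applies. When the inductive type is not transparent, $s_h=\star$. Then $D(\tau_h)$ is small, hence so is $D(U)_\zeta$, and no value is required.

For the last claim, build $\eta\models\Gamma$ from left to right, sending each variable to itself with the default value of its domain. Then $t=t\eta$ is ranked. ∎

### 5.6 Proof of the main theorem

Items 1, 3 and 4 follow from Theorem 20, Theorem 7 and Lemma 8.

**Item 2.** Weakening, substitution and the typability of types hold by the usual proofs for pure type systems, which do not use confluence. Types are therefore ranked, and $\downarrow$ is transitive on them. So inversion takes its usual form: any type of a term is joinable with the type given by the rule for its top construct. Joinable products have joinable components. The standard argument then covers β-steps and steps below the root. Two cases remain.

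*$\mathcal R$-steps.* Let $\Gamma\vdash l\sigma:T$. By (A2) and (A3), we may assume that $l\to r$ is well-typed. By inversion, $T\downarrow\mathrm{out}(l)\sigma$. Moreover, each proper subterm $u$ of $l$ with expected type $T'$ satisfies $\Gamma\vdash u\sigma:T'\sigma$, and $\mathrm{out}(u)\sigma\downarrow T'\sigma$ if $u$ is not a variable.

The terms $x\sigma$ are typable, so $u\sigma$ is ranked for every algebraic $u$ over $FV(l)$. The relation $u\sigma\downarrow u'\sigma$ is thus a congruence. It satisfies the three clauses of Definition 1, so it contains $\approx_l$.

By induction, $l\Vdash u:T'$ now implies that $u\sigma$ has a type joinable with $T'\sigma$. In the symbol case, the arguments are converted from left to right to their expected types, which are typable by substitution. Taking $u=r$ and applying (conv) gives $\Gamma\vdash r\sigma:T$.

*ι-steps.* Let the redex have indices $\vec a$ and last argument $c(\vec u)$. By inversion, and since $I$ is free, $\vec a\downarrow\vec m\{\vec y\mapsto\vec u\}$. So the arguments $\vec u'$ that the contractum passes to $w_c$ are joinable with $\vec u$. By (conv), they have the types $\vec Y\{\vec y\mapsto\vec u'\}$.

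Inversion on these types shows that the recursive calls are typable. So the contractum has the corresponding instance of $V_c$ as its type, and this instance is joinable with the type of the redex.

**Item 5.** Lemma 11 decides joinability of typable terms. It also decides whether a type reduces to a sort or to a product, and such a reduct can then be found by search. By items 1 and 2 and inversion, the usual syntax-directed inference algorithm is sound and complete with these tests. ∎

## 6 Examples

### 6.1 Polymorphic definitions

With the evident types, consider the rules
$$\begin{array}{lll}
\mathit{if}(A,\mathit{true},x,y)\to x&\mathit{if}(A,\mathit{false},x,y)\to y&\mathit{if}(A,b,x,x)\to x\\
\mathit{If}(\mathit{true},X,Y)\to X&\mathit{If}(\mathit{false},X,Y)\to Y&\mathit{If}(b,X,X)\to X\\
\mathit{hd}(A,\mathit{sc}(A',x,u))\to x&\mathit{tl}(A,\mathit{sc}(A',x,u))\to u&\mathit{rep}(A,x)\to \mathit{sc}(A,x,\mathit{rep}(A,x))
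\end{array}$$
The second line is at the predicate level. The third defines streams, which we do not declare as an inductive type.

The first six rules terminate and have trivial critical pairs. The last three are orthogonal and share no symbol with them. So (A1) holds by Toyama's theorem. Conditions (A2) and (A3) are immediate.

Natural numbers, lists and vectors may be declared as inductive types. Their recursive constructors occur in no right-hand side, so the greatest number of them along a branch never increases. This gives (A4).

The resulting calculus is confluent on typable terms and has subject reduction. Yet $\mathcal R$ is neither terminating nor left-linear, its steps create β-redexes, and $\mathit{If}$ can reduce to a product.

### 6.2 Boolean rings at the predicate level

Hsiang's simplification rules on propositions [21] are left for future work in [5, Section 4.3]. They are
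$$P\oplus\bot\to P\qquad P\oplus P\to\bot\qquad P\wedge\top\to P\qquad P\wedge P\to P$$
$$P\wedge\bot\to\bot\qquad P\wedge(Q\oplus S)\to(P\wedge Q)\oplus(P\wedge S).$$
Let $\mathcal R$ consist of these rules and of the set $E$ of associativity and commutativity laws for $\oplus$ and $\wedge$, in both directions. Hsiang's system is convergent modulo $E$, so $\mathcal R$ is confluent. All variable occurrences are outer, so it is stratified.

On the integers $\ge2$, interpret the constants by $2$, and the symbols $\oplus$, $\wedge$ and $\nabla$ by $x+y+1$, $xy$ and $x+y$. This proves the hypothesis of item 4. Hence the calculus is confluent and terminating modulo $E$ on typable terms, and its type checking is decidable.

### 6.3 The role of the conditions

Over a base type $N$, take Huet's rules [22]:
$$d(x,x)\to a\qquad d(x,k(x))\to b .$$
They terminate and have no critical pair. If $t\to^*k(t)$, then $d(t,t)$ has the two normal forms $a$ and $b$. Each of the first three items below adds a rule that preserves (A1) and yields a typable such $t$.

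**Parametricity.** Add Girard's operator [20], that is, $J:(A:\star)(B:\star)(x:A)B$ with the well-typed rule $J(A,A,x)\to x$. Let $\Delta=(X:\star)X\to N$ and
$$\omega=[X:\star][x:X]\ k\big(J(X,\Delta,x)\ \Delta\ J(X,\Delta,x)\big).$$
Take $t=\omega\,\Delta\,\omega$.

**Algebraic types of symbols.** Following [28], allow unary symbols $\mathit{in}:(N\to N)\to N$ and $\mathit{ex}:N\to(N\to N)$, with the rule $\mathit{ex}(\mathit{in}(x))\to x$. Let $\omega=[x:N]\,k(\mathit{ex}(x)\,x)$ and take $t=\omega\ \mathit{in}(\omega)$.

**Condition (A4).** Add $\infty\to s(\infty)$. With a recursor $g$ on natural numbers, take $t=g(a,\,[n:\mathit{nat}][y:N]k(y),\,\infty)$.

**Stratification.** The rule $\mathit{dec}(\mathit{code}(X))\to X$, with $\mathit{code}:\star\to N$, is well-typed but not stratified. It makes $\star$ a retract of a type of sort $\star$, and Girard's paradox [14] then gives a non-terminating term.

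**The symbol $\nabla$.** Plain termination of $\mathcal R$ is not enough in item 4. We adapt a classical counterexample to modularity [30]:
$$f(0,1,x)\to f(x,x,x)\qquad f(x,y,z)\to2\qquad 0\to2\qquad1\to2$$
$$\mathit{coin}\to \mathit{box}(0)\qquad \mathit{coin}\to \mathit{box}(1).$$
This system terminates, because no algebraic term reduces to both $0$ and $1$. Its critical pairs are joinable. But let $g$ be a recursor for the type whose only constructor is $\mathit{box}$. Then $t=g([y:N]y,\mathit{coin})$ reduces to both $0$ and $1$, so $f(t,t,t)$ loops.

## 7 Conclusion

For admissible algebraic systems, the metatheory of CC with rewriting reduces to first-order questions.

- Confluence of $\mathcal R$ gives confluence of the combination on typable terms, and subject reduction, without linearity or termination. This extends the modularity theorem of [12, 13] to polymorphic and dependent symbols, predicate-level rules, universes and strong elimination.
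- Any proof of $C_\varepsilon$-termination of $\mathcal R$, possibly modulo associativity and commutativity, gives termination of the combination.
- Decision procedures for the first-order system give decidable type checking, even when terms have no normal form.

## 8 Directions for future work

- Our only higher-order rules are β and ι. The General Schema of [5] also accepts right-hand sides with abstractions and products, so our theorem does not subsume it. A common generalization would have to allow products in the types of symbols, under a positivity condition.
- Parametricity excludes some natural rules, such as polymorphic surjective pairing. It remains to determine the signatures over which they are harmless.
- We have not treated η-conversion, cumulativity, or algebraic symbols that are polymorphic over the sorts $\Box_i$.

## References

1. T. Altenkirch. *Constructions, Inductive Types and Strong Normalization*. PhD thesis, Edinburgh, 1993.
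2. A. Assaf, G. Dowek, J.-P. Jouannaud and J. Liu. Untyped confluence in dependent type theories. hal-01330955, 2016.
3. F. Barbanera, M. Fernández and H. Geuvers. Modularity of strong normalization in the algebraic-λ-cube. *J. Functional Programming* 7(6), 1997.
4. B. Barras, J.-P. Jouannaud, P.-Y. Strub and Q. Wang. CoqMTU: a higher-order type theory with a predicative hierarchy of universes parametrized by a decidable first-order theory. *LICS* 2011.
5. F. Blanqui. Definitions by rewriting in the Calculus of Constructions. *LICS* 2001.
6. F. Blanqui. Rewriting modulo in Deduction modulo. *RTA* 2003.
7. F. Blanqui. A type-based termination criterion for dependently-typed higher-order rewrite systems. *RTA* 2004.
8. F. Blanqui. Definitions by rewriting in the Calculus of Constructions. *Math. Structures in Computer Science* 15(1), 2005.
9. F. Blanqui. Type safety of rewrite rules in dependent types. *FSCD* 2020.
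10. F. Blanqui, G. Genestier and O. Hermant. Dependency pairs termination in dependent type theory modulo rewriting. *FSCD* 2019.
11. F. Blanqui, C. Kirchner and C. Riba. On the confluence of lambda-calculus with conditional rewriting. *Theoretical Computer Science* 411, 2010.
12. V. Breazu-Tannen. Combining algebra and higher-order types. *LICS* 1988.
13. V. Breazu-Tannen and J. Gallier. Polymorphic rewriting conserves algebraic confluence. *Information and Computation* 114, 1994.
14. T. Coquand. An analysis of Girard's paradox. *LICS* 1986.
15. D. Dougherty. Adding algebraic rewriting to the untyped lambda calculus. *Information and Computation* 101, 1992.
16. T. Felicissimo and J.-P. Jouannaud. Sort-based confluence criteria for non-left-linear higher-order rewriting. *CADE* 2025.
17. G. Férey and J.-P. Jouannaud. Confluence in non-left-linear untyped higher-order rewrite theories. *PPDP* 2021.
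18. J.-Y. Girard, Y. Lafont and P. Taylor. *Proofs and Types*. Cambridge University Press, 1989.
19. B. Gramlich. Generalized sufficient conditions for modular termination of rewriting. *AAECC* 5, 1994.
20. R. Harper and J. Mitchell. Parametricity and variants of Girard's J operator. *Information Processing Letters* 70, 1999.
21. J. Hsiang. Refutational theorem proving using term-rewriting systems. *Artificial Intelligence* 25, 1985.
22. G. Huet. Confluent reductions. *J. ACM* 27(4), 1980.
23. J.-P. Jouannaud and P.-Y. Strub. Coq without type casts: a complete proof of Coq Modulo Theory. *LPAR* 2017.
24. J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Utrecht, 1980.
25. J. W. Klop, A. Middeldorp, Y. Toyama and R. de Vrijer. Modularity of confluence: a simplified proof. *Information Processing Letters* 49, 1994.
26. G. Koletsos. Church-Rosser theorem for typed functional systems. *J. Symbolic Logic* 50, 1985.
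27. P.-A. Melliès and B. Werner. A generic normalisation proof for pure type systems. *TYPES* 1996.
28. N. P. Mendler. *Inductive Definition in Type Theory*. PhD thesis, Cornell, 1987.
29. F. Müller. Confluence of the lambda calculus with left-linear algebraic rewriting. *Information Processing Letters* 41, 1992.
30. E. Ohlebusch. *Advanced Topics in Term Rewriting*. Springer, 2002.
31. V. van Oostrom. *Confluence for Abstract and Higher-Order Rewriting*. PhD thesis, Vrije Universiteit Amsterdam, 1994.
32. F. van Raamsdonk and P. Severi. On normalisation. CWI report, 1995.
33. T. Streicher. *Semantics of Type Theory*. Birkhäuser, 1991.
34. Y. Toyama. On the Church-Rosser property for the direct sum of term rewriting systems. *J. ACM* 34(1), 1987.
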